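\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\xx{\otimes}
\def\one{\mathbf{1}}
\def\g{\mathfrak{g}}
\def\mm{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Gr}{Gr}

\title{Sharp bounds for non-negligible summands of tensor powers in characteristic $p$}
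\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite-dimensional representation $V$ of a group over an algebraically closed field of characteristic $p\ge5$, let $d_k$ count the indecomposable summands of $V^{\xx k}$ of dimension prime to $p$, and let $\delta=\lim d_k^{1/k}$. When $\delta>0$, we show that $\exp(-C\delta^2\log(1+p/\delta))\,\delta^k\le d_k\le\delta^k$ for all $k$, where $C$ is an absolute constant. The same holds in every symmetric tensor category of moderate growth, and the exponent is optimal up to the value of $C$. This proves the conjecture of Coulembier, Etingof and Ostrik that, for fixed $p$, the factor lost in the lower bound is at most exponential in $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional representation of a group over an algebraically closed field $K$ of characteristic $p>0$, and write $b_k$ for the number of indecomposable summands of $V^{\xx k}$. In \cite{COT}, Coulembier, Ostrik and Tubbenhauer proved that $b_k^{1/k}$ tends to $\dim V$. In \cite{CEOT}, together with Etingof, they asked when such counts have the form
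\begin{equation}\label{ansatz}
h(k)\,k^{-\alpha}\beta^k
\end{equation}
with $h$ bounded away from $0$ and $\infty$. For the natural representation of $\SL_2(K)$ they found a transcendental $\alpha$; see also \cite{Lar,LS}. In \cite{Sheu}, Sheu obtained the same exponent for the nontrivial tilting modules of $\SL_2(K)$, $p>2$, by computing the generating function of the multiplicity of each indecomposable $T(n)$.

The summands $T(0),\dots,T(p-2)$ behave differently from the rest. They are the ones of dimension prime to $p$, and Sheu's generating functions for them have poles only at reciprocals of the numbers $2\cos(j\pi/p)$. Their total multiplicity in $(K^2)^{\xx k}$ is of order $p^{-1}(2\cos(\pi/p))^k$, with no power of $k$.

In \cite{CEO24}, Coulembier, Etingof and Ostrik showed that this happens for every group, and more generally in every symmetric tensor category of moderate growth. Let $d_k(V)$ be the number of indecomposable summands of $V^{\xx k}$ that are \emph{non-negligible}, that is, whose dimension is nonzero in $K$. Assume $d_1(V)>0$ and put
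\[
\delta(V)=\lim_{k\to\infty}d_k(V)^{1/k},\qquad c(V)=\liminf_{k\to\infty}\frac{d_k(V)}{\delta(V)^k}.
\]
They proved $c(V)>0$. So for $d_k$ the exponent $\alpha$ in \eqref{ansatz} is zero, and what remains to be understood is the size of $h$. For fixed $p$ they proved $\log c(V)^{-1}=O(\delta(V)^2)$, and they conjectured that
\begin{equation}\label{conj}
\log c(V)^{-1}=O(\delta(V)).
\end{equation}
They established \eqref{conj} for $p=2,3$. For $p\ge5$ they deduced it from a conjectural classification of semisimple symmetric tensor categories; see \cite{EH,New} for recent work on the Lie algebras involved. To my knowledge, \eqref{conj} was open for every $p\ge5$.

In this paper we prove \eqref{conj} without that classification, and we find the correct dependence on $p$ as well.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $p\ge5$, let $\cC$ be a symmetric tensor category of moderate growth over $K$, and let $V\in\cC$ satisfy $d_1(V)>0$. Put $\delta=\delta(V)$. Then for all $k\ge0$,
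\begin{equation}\label{mainineq}
\exp\Big(-C\delta^2\log\big(1+\tfrac p\delta\big)\Big)\,\delta^k\;\le\; d_k(V)\;\le\;\delta^k .
\end{equation}
In particular, $c(V)\ge e^{-Cp\,\delta(V)}$.
\end{thm}

The exponent has order $\delta^2\log(2p/\delta)$ for $\delta\le p$ and order $p\delta$ for $\delta\ge p$. Both ranges are best possible, already for groups.

\begin{thm}\label{sharp}
There is an absolute constant $C'>0$ such that for every $p\ge5$ and every real $x\ge2$, some representation $V$ of a group over $K$ satisfies
\[
1\le\delta(V)\le x\qquad\text{and}\qquad \log c(V)^{-1}\ge C'x^2\log(1+p/x).
\]
\end{thm}

As in \cite{CEO24}, we reduce Theorem \ref{main} to a statement about a linearly reductive subgroup $G\subset\GL(X)$ in the Verlinde category $\Ver_p$, where $X$ has Frobenius--Perron dimension $\delta$. That statement is an analogue of Jordan's theorem on finite linear groups (Theorem \ref{jordan}). The quadratic bound of \cite{CEO24} comes from the inclusion of the Lie algebra of $G$ in $X\xx X^*$. We have to show that for fixed $p$ this Lie algebra has size only linear in $\delta$.

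The idea is borrowed from Schur's proof of Minkowski's bound for finite subgroups of $\GL_n(\mathbb Q)$ \cite{Sch,Ser}. There a polynomial in the character vanishes away from the identity, so its value at the identity is divisible by the order of the group. We apply this to the Frobenius kernel $G_1$, with characters of the Grothendieck ring in place of group elements. The characteristic polynomial is replaced by the generating function $S_X(t)$ of the symmetric powers of $X$. We show that under the relevant characters $S_X(t)$ becomes a rational function whose zeros and poles are $2p$-th roots of unity. It follows that the order of $G_1$, an algebraic integer, divides $(2p)^MM!$ for some $M=O(\delta)$. This order involves only primes above $2$ and $p$, and the valuations of $M!$ are linear in $M$.

Section 2 fixes notation and states the results we quote. Section 3 studies $S_X(t)$ and proves the divisibility. Section 4 contains the proofs of the two theorems. The classification of finite simple groups enters only through Lemma \ref{ordinary}.

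\section{Notation}

Fix a prime $p\ge5$. Put $q=e^{\pi i/p}$ and $\eps=q^2$, so that $\Z[q]=\Z[\eps]$. Let $\mu_n$ be the group of complex $n$-th roots of unity. The letters $C,C_1,C_2,\dots$ denote positive absolute constants. We write $\Gr(\cC)$ for the Grothendieck ring of a tensor category $\cC$.

The category $\Ver_p$ is the semisimplification of the category of tilting modules of $\SL_2(K)$. Its simple objects are the images $L_a$ of $T(a-1)$ for $1\le a\le p-1$. Here $L_1=\one$, the object $\Pi=L_{p-1}$ is an odd line, and $\Pi\xx L_a=L_{p-a}$. The image of a tilting module with character $\chi$ has Frobenius--Perron dimension $\chi(q)$. In particular
\[
\FP L_a=[a]:=\frac{\sin(a\pi/p)}{\sin(\pi/p)}\ge1 .
\]
Put $\bar a=\min(a,p-a)$, so that $\bar a\le\frac\pi2[a]$. For $X=\bigoplus_jL_{a_j}$ define
\begin{equation}\label{w}
w(X)=\sum_j\bar a_j\le\tfrac{\pi}{2}\FP X .
\end{equation}

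By an \emph{algebra} we mean a commutative algebra in the ind-completion of $\Ver_p$. An \emph{element} of an object $Y$ is a morphism $\one\to Y$. The elements of an algebra $R$ form an ordinary commutative $K$-algebra. Let $J(R)$ be the ideal generated by the simple subobjects of $R$ that are not isomorphic to $\one$. Then $R/J(R)$ is an ordinary algebra.

Let $G$ be an affine group scheme of finite type in $\Ver_p$. We write $\cO(G)$ for its Hopf algebra, $\mm$ for the augmentation ideal, and $\g=(\mm/\mm^2)^*$ for its Lie algebra. Let $m_a$ be the multiplicity of $L_a$ in $\g$, and let $\g'$ be the sum of the isotypic components with $a\ge2$. The ordinary group scheme $G_0\subset G$ is defined by $\cO(G_0)=\cO(G)/J(\cO(G))$; its Lie algebra has dimension $m_1$. The category $\Rep G$ consists of all representations of $G$ on objects of $\Ver_p$. It contains $\Ver_p$ as the trivial representations. We call $G$ \emph{linearly reductive} if $\Rep G$ is semisimple.

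We use the following known results.

\begin{itemize}
\item[(A)] (Coulembier--Etingof--Ostrik \cite{CEO23}.) Every semisimple symmetric tensor category of moderate growth over $K$ has a symmetric tensor functor to $\Ver_p$.

\item[(B)] (Venkatesh \cite{Ven1}.) There is an isomorphism of $\cO(G_0)$-comodules
\[
\cO(G)\cong\cO(G_0)\xx\Sym(\g'^*).
\]
Hence the object underlying $\Ind_{G_0}^GW$ is $W\xx\Sym(\g'^*)$, functorially in $W$.

\item[(C)] (\cite[Chapters 3 and 6]{EGNO}.) Let $\cD$ be a symmetric fusion category. Then $\Gr(\cD)\xx\C$ is semisimple, and each of its characters $\varphi$ satisfies $|\varphi(Y)|\le\FP Y$ and $\varphi(Y^*)=\overline{\varphi(Y)}$ for all objects $Y$. The elements killed by all $\varphi\ne\FP$ are the multiples of
\[
R_\cD=\sum_{S\text{ simple}}\FP(S)\,[S],
\]
and $\FP\cD=\FP R_\cD$. If $\cD\to\cD'$ is a surjective tensor functor with right adjoint $I$, then $\FP\cD=\FP I(\one)\cdot\FP\cD'$.
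\end{itemize}

For a representation $Y$ of $G$, put $\Lambda^nY=\Pi^{\xx n}\xx\Sym^n(\Pi\xx Y)$, and define two series with coefficients in $\Gr(\Rep G)$:
\[
S_Y(t)=\sum_{n\ge0}[\Sym^nY]\,t^n,\qquad E_Y(t)=\sum_{n\ge0}(-1)^n[\Lambda^nY]\,t^n .
\]

\section{The generating function $S_X(t)$}

\subsection{Symmetric powers of $L_a$}

The first lemma is well known, apart perhaps from the way we record the arithmetic of $\sigma_a$.

\begin{lemma}\label{symL}
Let $2\le a\le p-1$. Then $\Sym^nL_a=0$ for $n>p-a$, and
\begin{equation}\label{hilb}
\FP S_{L_a}(t)=\frac{1+(-1)^at^p}{\prod_{j=0}^{a-1}(1-q^{a-1-2j}t)} .
\end{equation}
The number $\sigma_a=\FP\Sym(L_a)$ has the following properties.
\begin{itemize}
\item[(1)] If $a$ is odd, then $\sigma_a$ is $(1-\eps)^{p-a}$ times a unit of $\Z[\eps]$.
\item[(2)] If $a$ is even, then $\sigma_a$ is $2$ times a unit of $\Z[\eps]$.
\item[(3)] $\sigma_a\le2^{p-a}$ and $\sigma_a\le\binom pa$.
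\end{itemize}
\end{lemma}

\begin{proof}
For $n<p$, the object $\Sym^nL_a$ is the image of the tilting module $\Sym^nT(a-1)$. Evaluating characters at $q$ gives \eqref{hilb} modulo $t^p$. The numbers $q^{a-1-2j}$ are distinct $p$-th roots of $(-1)^{a-1}$, so the right side of \eqref{hilb} is a polynomial of degree $p-a$. Since $p-a+1<p$, we get $\Sym^{p-a+1}L_a=0$. The higher symmetric powers are then zero too, and \eqref{hilb} holds exactly.

Put $t=1$. Then $\sigma_a$ is the product of $1-\omega$ over the $p-a$ remaining $p$-th roots $\omega$ of $(-1)^{a-1}$. This gives $\sigma_a\le2^{p-a}$. If $a$ is odd, these $\omega$ lie in $\mu_p\setminus\{1\}$, which gives (1). If $a$ is even, one of them is $-1$, and for the others $1-\omega=1+\eps^j$ with $\eps^j\ne1$ is a unit. This gives (2). Finally,
\[
\sigma_a\le\sum_{n=0}^{p-a}\dim\Sym^nT(a-1)=\binom pa. \qedhere
\]
\end{proof}

\subsection{The Frobenius kernel}

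Let $R$ be an algebra. Every element of $J(R)$ is a sum of elements of the form $\one\to L_a\xx L_a\to R\xx R\to R$ with $a\ge2$. The $p$-th power of such an element factors through $\Sym^pL_a\xx\Sym^pL_a=0$. Hence
\begin{equation}\label{pnil}
f^p=0\quad\text{for every element $f$ of $J(R)$.}
\end{equation}
So $f\mapsto f^p$ defines a ring homomorphism $R/J(R)\to R$, which is natural and compatible with tensor products. For $R=\cO(G)$ it gives a homomorphism from $G$ to the Frobenius twist of $G_0$. Let $G_1$ be its kernel. This is a normal subgroup scheme of $G$, and $\cO(G_1)$ is the quotient of $\cO(G)$ by the $p$-th powers of the elements of $\mm$. The Lie algebra of $G_1$ is $\g$, and $(G_1)_0$ is the usual Frobenius kernel of $G_0$. We call $|G_1|=\FP\cO(G_1)$ the \emph{order} of $G_1$.

\begin{lemma}\label{kernel}
\begin{itemize}
\item[(1)] $|G_1|=p^{m_1}\prod_{a\ge2}\sigma_a^{m_a}$.
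\item[(2)] A representation of $G_1$ on which $\g$ acts by zero is trivial.
\item[(3)] If $G$ is linearly reductive, then so are $G_0$ and $G_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply (B) to $G_1$. The Frobenius kernel of $G_0$ has order $p^{m_1}$.

(2) Every simple subobject of the augmentation ideal of $\cO(G_1)$ is nilpotent, so this ideal is nilpotent. The associated graded algebra of $\cO(G_1)$ is a quotient of
\[
B=\big(K[x]/(x^p)\big)^{\xx m_1}\xx\bigotimes_{a\ge2}\Sym(L_a)^{\xx m_a},
\]
and by (1) it equals $B$. The invariant derivations act on $B$ as the partial derivatives. Each tensor factor of $B$ lives in degrees less than $p$. Euler's identity for each factor then shows that only the constants are killed by all partial derivatives. Hence $\cO(G_1)^\g=\one$. If $\g$ acts by zero on $W$, the coaction $W\to W\xx\cO(G_1)$ therefore lands in $W\xx\one$.

(3) The functor $\Hom_{G_0}(\one,-)=\Hom_G(\one,\Ind_{G_0}^G(-))$ is exact by (B), so $G_0$ is linearly reductive.

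In the finite tensor category $\Rep G_1$, the object $\cO(G_1)$ is injective and hence projective. It is a quotient of a subrepresentation $W\subset\cO(G)$ of finite length, so it is a direct summand of $W|_{G_1}$. Since $G_1$ is normal, $W^{G_1}$ is a $G$-subrepresentation, and so it is a direct summand of $W$. The constants $\one\subset\cO(G_1)\subset W$ lie in $W^{G_1}$. They split off from it, because $G_1$ acts trivially there and $\Ver_p$ is semisimple. Thus $\one$ is a $G_1$-summand of $W$, hence of $\cO(G_1)$. So $\one$ is projective in $\Rep G_1$, and this category is semisimple.
\end{proof}

For the rest of this section, $X$ is a nonzero object of $\Ver_p$ and $G\subset\GL(X)$ is a linearly reductive closed subgroup scheme. Put $\cD=\Rep G_1$. It is a symmetric fusion category by Lemma \ref{kernel}. The forgetful functor $\cD\to\Ver_p$ has a right adjoint that sends $\one$ to $\cO(G_1)$, so (C) gives
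\begin{equation}\label{order}
\FP\cD=|G_1|\cdot\FP\Ver_p .
\end{equation}
Call a character $\varphi$ of $\Gr(\cD)\xx\C$ \emph{admissible} if it agrees with $\FP$ on $\Gr(\Ver_p)$.

\begin{lemma}\label{faithful}
If $\varphi$ is admissible and $\varphi(X)=\FP X$, then $\varphi=\FP$.
\end{lemma}

\begin{proof}
Let $Y=X\oplus X^*\oplus\bigoplus_aL_a$, so that $\varphi(Y)=\FP Y$. The algebra $\cO(G_1)$ is generated by the matrix coefficients of $X$ and $X^*$. Hence each simple $S\in\cD$ is a summand of some $Y^{\xx n}$. Since $\varphi(Y^{\xx n})=\FP(Y^{\xx n})$ and $|\varphi|\le\FP$ on every summand, we get $\varphi(S)=\FP S$.
\end{proof}

\subsection{The zeros and poles of $S_X(t)$}

\begin{lemma}\label{poles}
Let $Y\in\cD$, and let $r$ be the multiplicity of $\one$ in the underlying object of $Y$. Then $(1-t^p)^rS_Y(t)$ is a polynomial.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of the space of elements of $Y$. As an algebra,
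\[
\Sym Y=K[x_1,\dots,x_r]\xx\Sym Y',
\]
where $Y'$ has no summand $\one$. By Lemma \ref{symL}, $\Sym Y'$ has finite length.

The coaction $\Sym Y\to\Sym Y\xx\cO(G_1)$ is an algebra map. It sends $x_i$ to $x_i\xx1+y$, where $y$ is an element of the tensor product of $Y$ with the augmentation ideal. Such a $y$ is the sum of an element of $J(\Sym Y\xx\cO(G_1))$ and of terms $x_j\xx f$ with $f^p=0$. By \eqref{pnil}, $y^p=0$. So $x_1^p,\dots,x_r^p$ are $G_1$-invariant. They form a regular sequence, and the quotient of $\Sym Y$ by them has finite length. Its generating function is $(1-t^p)^rS_Y(t)$.
\end{proof}

The next lemma uses the Koszul complex, which was studied in $\Ver_p$ by Etingof \cite{Et}. It need not be exact, but we only need Cartan's homotopy formula.

\begin{lemma}\label{koszul}
Let $H$ be an affine group scheme of finite type in $\Ver_p$, with Lie algebra $\mathfrak h$, and let $Y\in\Rep H$. Then $S_Y(t)E_Y(t)$ is a power series in $t^p$. Its coefficients are integer combinations of classes of representations on which $\mathfrak h$ acts by zero.
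\end{lemma}

\begin{proof}
The algebra $\Omega=\Sym Y\xx\Lambda Y$ is the free graded-commutative algebra on the two copies $\Sym^1Y$ and $\Lambda^1Y$ of $Y$. Let $\kappa$ be the odd derivation that is the identity $\Lambda^1Y\to\Sym^1Y$ and is zero on $\Sym^1Y$. It is $H$-equivariant, and $\kappa^2=0$. The coefficient of $t^n$ in $S_Y(t)E_Y(t)$ is the Euler characteristic of the complex
\[
\Omega_n=\bigoplus_{i+j=n}\Sym^iY\xx\Lambda^jY .
\]

Let $d$ be the odd derivation that is the identity $\Sym^1Y\to\Lambda^1Y$ and is zero on $\Lambda^1Y$. Then $\kappa d+d\kappa=n$ on $\Omega_n$, so $\Omega_n$ is exact when $p\nmid n$.

Similarly, let $\iota\colon\mathfrak h\xx\Omega\to\Omega$ be the odd derivation that is given by the action $\mathfrak h\xx\Sym^1Y\to\Lambda^1Y$ and is zero on $\Lambda^1Y$. Then $\kappa\iota+\iota\kappa$ is the action of $\mathfrak h$ on $\Omega$, since both are derivations and they agree on generators. So $\mathfrak h$ acts by zero on the homology of $\Omega$.
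\end{proof}

\begin{prop}\label{roots}
For every admissible $\varphi$, the series $\varphi(S_X(t))$ is a rational function whose zeros and poles in $\C$ lie in $\mu_{2p}$.
\end{prop}

\begin{proof}
Since $\varphi(\Pi)=1$, we have $\varphi(E_X(t))=\varphi(S_{\Pi\xx X}(-t))$. By Lemma \ref{poles}, both $\varphi(S_X(t))$ and $\varphi(E_X(t))$ are rational, with poles in $\mu_{2p}$.

By Lemma \ref{koszul} and Lemma \ref{kernel}(2), the coefficients of $S_X(t)E_X(t)$ lie in $\Gr(\Ver_p)$. Therefore
\begin{equation}\label{product}
\varphi(S_X(t))\,\varphi(E_X(t))=\FP S_X(t)\cdot\FP S_{\Pi\xx X}(-t).
\end{equation}
The right side depends only on the underlying object of $X$. By \eqref{hilb} and $S_\one(t)=(1-t)^{-1}$, its zeros and poles lie in $\mu_{2p}$. A zero of $\varphi(S_X(t))$ is either a zero of the right side or a pole of $\varphi(E_X(t))$, so it lies in $\mu_{2p}$ as well.
\end{proof}

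\subsection{The number of zeros and poles}

The degrees in Lemma \ref{poles} are at most $p$ times the length of $X$. This is already enough for \eqref{conj}. To get the right dependence on $p$, we remove a factor that depends only on $t^p$. Put
\[
f(t)=\frac{S_X(t)}{S_X(\eps t)}=\sum_{n\ge0}f_nt^n .
\]
The $f_n$ are defined in $\Gr(\Rep\GL(X))\xx\Z[\eps]$, and we use the same letters for their images in $\Gr(\cD)\xx\Z[\eps]$.

Write $X=X_1\oplus\dots\oplus X_m$ with $X_j\cong L_{a_j}$, and let $T=\prod_j\GL(X_j)\subset\GL(X)$. The following lemma is a consequence of the highest weight theory of \cite{Ven2}. We recall the argument.

\begin{lemma}\label{injective}
The restriction map $\Gr(\Rep\GL(X))\to\Gr(\Rep T)$ is injective.
\end{lemma}

\begin{proof}
Every representation is graded by the characters $\Z^m$ of the central torus $\mathbb G_m^m\subset T$. Order $\Z^m$ lexicographically, and let $U^\pm$ be the two block unitriangular subgroups. The Gauss decomposition gives
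\[
\Dist\GL(X)=\Dist U^-\xx\Dist T\xx\Dist U^+ .
\]
Since $\GL(X)$ is connected, its representations and their subrepresentations are determined by the action of this algebra.

Let $L$ be simple with highest weight $\lambda$. Any nonzero $T$-subrepresentation of $L_\lambda$ generates $L$ under $\Dist U^-$, so $L_\lambda$ is a simple representation of $T$. Moreover, $L$ is the unique simple quotient of the Verma module induced from $L_\lambda$, so $L_\lambda$ determines $L$. Suppose a nontrivial combination of classes of simple representations restricts to zero. Taking its component of the largest highest weight gives a nontrivial relation among distinct simple representations of $T$, which is impossible.
\end{proof}

\beg{prop}\label{degree}
For every admissible $\varphi$ there are integers $\nu_\xi(\varphi)$, $\xi\in\mu_{2p}$, such that
\[
\varphi(f(t))=\prod_{\xi\in\mu_{2p}}(1-\xi t)^{-\nu_\xi(\varphi)}\qquad\text{and}\qquad\sum_\xi|\nu_\xi(\varphi)|\le2w(X).
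\]
\end{prop}

\begin{proof}
The product formula follows from Proposition \ref{roots} and $f_0=1$. Put $w=w(X)$. It remains to show that $\varphi(f(t))$ is a quotient of two polynomials of degree at most $w$.

Over $T$ we have $S_X(t)=\prod_jS_{X_j}(t)$. If $a_j>p/2$, then $S_{X_j}(t)$ is a polynomial of degree $\bar a_j$ by Lemma \ref{symL}. If $a_j<p/2$, then $E_{X_j}(t)$ is a polynomial of degree $\bar a_j$, and Lemma \ref{koszul} gives
\[
\frac{S_{X_j}(t)}{S_{X_j}(\eps t)}=\frac{E_{X_j}(\eps t)}{E_{X_j}(t)} .
\]
So over $\Gr(\Rep T)\xx\Z[\eps]$ we have $Q(t)f(t)=P(t)$, where $P$ and $Q$ are polynomials of degree at most $w$ and $Q(0)=1$.

Consider the matrix $(f_{n-i})$ with rows $n>w$ and columns $0\le i\le w$. The relation $Qf=P$ expresses its first column as a linear combination of the others. Hence its minors of size $w+1$ vanish in $\Gr(\Rep T)\xx\Z[\eps]$. By Lemma \ref{injective}, they vanish in $\Gr(\Rep\GL(X))\xx\Z[\eps]$. So the complex matrix $(\varphi(f_{n-i}))$ has linearly dependent columns. A dependence among them is a nonzero complex polynomial of degree at most $w$ whose product with $\varphi(f(t))$ has degree at most $w$.
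\end{proof}

\subsection{The order of $G_1$}

\begin{lemma}\label{interp}
Let $\mathcal B=\{\nu\in\Z^N:\sum_i|\nu_i|\le M\}$, where $M\ge0$ is an integer, and let $\nu^\circ\in\mathcal B$. There is a polynomial $F\in\Z[x_1,\dots,x_N]$ of degree at most $2M$ that takes the value $(2M)!$ at $\nu^\circ$ and vanishes on the rest of $\mathcal B$.
\end{lemma}

\begin{proof}
List the integers as $y_0,y_1,y_2,\ldots=0,1,-1,2,-2,\dots$, and put
\[
e_n(x)=\frac1{n!}\prod_{i<n}(x-y_i).
\]
The integers $y_0,\dots,y_{n-1}$ fill an interval, and $y_n$ is adjacent to it. So $e_n$ is integer valued, vanishes at $y_i$ for $i<n$, and equals $\pm1$ at $y_n$.

For $\nu=(y_{n_1},\dots,y_{n_N})\in\mathcal B$, put $e_\nu=\prod_ie_{n_i}(x_i)$. Since $\sum_in_i\le2M$, this polynomial has degree at most $2M$, and $(2M)!\,e_\nu$ has integer coefficients. The integer matrix $(e_\nu(\nu'))_{\nu,\nu'\in\mathcal B}$ is triangular for the componentwise order on $(n_1,\dots,n_N)$, with diagonal entries $\pm1$. So some integer combination of the $e_\nu$ restricts to the indicator function of $\nu^\circ$ on $\mathcal B$. Multiply it by $(2M)!$.
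\end{proof}

The following proposition is our analogue of Minkowski's bound.

\begin{prop}\label{minkowski}
Let $G\subset\GL(X)$ be linearly reductive, and put $w=w(X)$. Then $|G_1|$ divides $(2p)^{4w}(4w)!$ in $\Z[\eps]$.
\end{prop}

\begin{proof}
Write $tf'(t)/f(t)=\sum_{n\ge1}\Psi_nt^n$. Since $f_0=1$, each $\Psi_n$ lies in $\Gr(\cD)\xx\Z[\eps]$, and $\Psi_1=(1-\eps)[X]$. For admissible $\varphi$, Proposition \ref{degree} gives
\[
\varphi(\Psi_n)=\sum_{\xi\in\mu_{2p}}\nu_\xi(\varphi)\,\xi^n .
\]
Taking $n=1$ shows that the vector $\nu(\varphi)\in\Z^{2p}$ determines $\varphi(X)$. By Lemma \ref{faithful}, $\nu(\varphi)=\nu(\FP)$ only for $\varphi=\FP$.

For $\xi\in\mu_{2p}$ put
\[
\Theta_\xi=\sum_{n=1}^{2p}\xi^{-n}\Psi_n\in\Gr(\cD)\xx\Z[\eps].
\]
Then $\varphi(\Theta_\xi)=2p\,\nu_\xi(\varphi)$. Let $F$ be the polynomial of Lemma \ref{interp} for $N=2p$, $M=2w$ and $\nu^\circ=\nu(\FP)$. Since $\deg F\le4w$, the element
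\[
\Theta=(2p)^{4w}\,F\big((\Theta_\xi/2p)_{\xi\in\mu_{2p}}\big)
\]
lies in $\Gr(\cD)\xx\Z[\eps]$. It is killed by every admissible $\varphi\ne\FP$, and $\FP\Theta=(2p)^{4w}(4w)!$.

The element $R_{\Ver_p}=\sum_a[a]\,[L_a]$ also has coefficients in $\Z[\eps]$, and it is killed by every character that is not admissible. So $\Theta\cdot R_{\Ver_p}$ is killed by all $\varphi\ne\FP$. By (C) it equals $uR_\cD$ for some $u\in\C$. Comparing the coefficients of $[\one]$ shows that $u\in\Z[\eps]$. Applying $\FP$ and \eqref{order}, we get
\[
(2p)^{4w}(4w)!\cdot\FP\Ver_p=u\,|G_1|\cdot\FP\Ver_p . \qedhere
\]
\end{proof}

\begin{cor}\label{rank}
With the same hypotheses,
\[
\sum_{a=1}^{p-1}m_a(p-a)\le12\,p\,w(X)\le6\pi p\,\FP X .
\]
\end{cor}

\begin{proof}
Let $v_p$ and $v_2$ be valuations of $\Z[\eps]$ above $p$ and $2$, with $v_p(p)=v_2(2)=1$. Then $v_p(1-\eps)=1/(p-1)$. By Lemmas \ref{symL} and \ref{kernel}(1),
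\[
v_p(|G_1|)=\frac1{p-1}\sum_{a\text{ odd}}m_a(p-a),\qquad v_2(|G_1|)=\sum_{a\text{ even}}m_a .
\]
By Proposition \ref{minkowski}, the first number is at most $4w+4w/(p-1)$ and the second is at most $8w$. So the odd $a$ contribute at most $4pw$ to our sum, and the even $a$ contribute at most $8pw$. The last inequality is \eqref{w}.
\end{proof}

\section{Main result}

We first treat the ordinary group scheme $G_0$. For fixed $p$, a bound of the following kind is already in \cite{CEO24}. We need it to be uniform in $p$, so we go through the standard argument.

\begin{lemma}\label{ordinary}
Let $H\subset\GL_m$ be an ordinary linearly reductive group scheme over $K$. Then $H$ has a diagonalizable subgroup $A\supset H^\circ$ with
\[
\log[H:A]\le C_1\,m\min(m,p).
\]
\end{lemma}

\begin{proof}
By Nagata's theorem \cite[IV, \S3]{DG}, $H^\circ$ is diagonalizable and $n=|H/H^\circ|$ is prime to $p$. The group $H^\circ(K)$ is divisible, and the class of the extension $H(K)$ is killed by $n$. So this class comes from the $n$-torsion of $H^\circ(K)$. Hence there is a finite subgroup $\Gamma\subset H(K)$ of order prime to $p$ with $H=H^\circ\Gamma$.

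Consider decompositions $K^m=\bigoplus_iU_i$ such that $\Gamma$ permutes the $U_i$ and $H^\circ$ acts on each $U_i$ by scalars. The weight decomposition is one. Choose one with as many nonzero summands as possible. Then the stabilizer of $U_i$ in $\Gamma$ acts on $U_i$ through an irreducible primitive group $P_i$. Let $A\subset H$ be the subgroup acting by scalars on every $U_i$. It is diagonalizable and contains $H^\circ$, and
\[
[H:A]\le|\bar\Gamma|\prod_i[P_i:Z(P_i)],
\]
where $\bar\Gamma$ is the permutation group induced on the $U_i$.

By a theorem of Mar\'oti \cite{Mar}, a permutation group of degree at most $m$ with no alternating composition factor of degree greater than $d\ge4$ has order at most $d!^{(m-1)/(d-1)}\le d^{m-1}$. Taking $d=p-1$, and also using $|\bar\Gamma|\le m!$, we get $\log|\bar\Gamma|\le m\log\min(m,p)$.

Now let $P=P_i$ have degree $e\ge2$ and center $Z$. Since $p\nmid|P|$, we may regard $P$ as a primitive complex linear group. We use the structure of such groups; see \cite{Col}. The generalized Fitting subgroup $F^*(P)$ has centralizer $Z$. The group $N=F^*(P)/Z$ is a direct product of elementary abelian groups of orders $\ell^{2b}$ and of nonabelian simple groups $S_j$. Each $S_j$ has a nontrivial projective representation of some degree $e_j\ge2$, and $\prod\ell^b\prod e_j\le e$.

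Finite simple groups are generated by two elements, so $N$ is generated by at most $2\log_2e$ elements. An element of $P/Z$ is determined by the way it conjugates lifts of these generators. Conjugation preserves determinants, so each lift has at most $e|N|$ conjugates. Thus
\[
[P:Z]\le(e|N|)^{2\log_2e}.
\]
If $S_j$ is sporadic or of Lie type, then $\log|S_j|\le C_2\log^2e$ by \cite{LaSe}. If $S_j$ is alternating of degree $n$, then $n<p$ and $n\le e+3$. There are at most $\log_2e$ factors $S_j$, so
\[
\log[P:Z]\le C_3\min(e,p)\log^4(e+3)\le C_4\,e\min(e,p).
\]
Summing over $i$ completes the proof.
\end{proof}

For a subgroup $A\subset G_0$ of finite index, define $[G:A]=[G_0:A]\prod_{a\ge2}\sigma_a^{m_a}$. By (B), induction from $A$ to $G$ multiplies Frobenius--Perron dimensions by $[G:A]$. We can now prove the analogue of Jordan's theorem.

\begin{thm}\label{jordan}
Let $X\in\Ver_p$ be nonzero, put $\delta=\FP X$, and let $G\subset\GL(X)$ be a linearly reductive closed subgroup scheme. Then $G$ contains an ordinary diagonalizable subgroup $A$ with
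\[
\log[G:A]\le C_5\,\delta^2\log(1+p/\delta).
\]
Every simple representation $W$ of $G$ satisfies
\[
\log\FP W\le(C_5+1)\,\delta^2\log(1+p/\delta).
\]
\end{thm}

\begin{proof}
Put $y=\min(\delta,p)$. The group $G_0$ is linearly reductive by Lemma \ref{kernel}(3). It lies in $\GL(X)_0\subset\GL_m$, where $m\le\delta$ is the length of $X$. Lemma \ref{ordinary} gives a diagonalizable subgroup $A$ with $\log[G_0:A]\le C_1\delta y$.

To bound the rest of the index, put
\[
r=\sum_{2\le a<p/2}m_a,\qquad B=\sum_{a\ge2}m_a\bar a .
\]
Corollary \ref{rank} gives $r\le12\pi\delta$ and $B\le6\pi p\delta$. Since $\g\subset X\xx X^*$, \eqref{w} also gives $B\le\frac\pi2\delta^2$. Hence $B\le6\pi\delta y$.

We now use Lemma \ref{symL}(3). For $a>p/2$ it gives $\log\sigma_a\le\bar a\log2$. For $a<p/2$, using $\log(y/a)\le y/a-1$, it gives
\[
\log\sigma_a\le a+a\log(p/a)\le y+\bar a\log(p/y).
\]
Therefore
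\[
\sum_{a\ge2}m_a\log\sigma_a\le ry+B\log(2p/y)\le6\pi\delta y\big(2+\log(2p/y)\big).
\]
Both when $\delta\le p$ and when $\delta\ge p$, the quantity $\delta y(1+\log(p/y))$ is at most $3\delta^2\log(1+p/\delta)$. This proves the first assertion.

Let $W$ be simple. As $A$ is diagonalizable, $W|_A$ has a quotient $L_a\xx\chi$ with $\chi$ a character of $A$. By Frobenius reciprocity, $W$ embeds in $\Ind_A^G(L_a\xx\chi)$. So $\FP W\le[a]\,[G:A]\le p\,[G:A]$. The function $x^2\log(1+p/x)$ is increasing and $\delta\ge1$, so $\log p\le\delta^2\log(1+p/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar\cC$ be the semisimplification of $\cC$ \cite{EO}. Its simple objects are the images of the non-negligible indecomposable objects of $\cC$. So the image $\bar V$ of $V$ is nonzero, and $d_k(V)$ is the length of $\bar V^{\xx k}$. Replace $\bar\cC$ by the tensor subcategory generated by $\bar V$. It is semisimple and of moderate growth, so by (A) there is a symmetric tensor functor $\Phi\colon\bar\cC\to\Ver_p$.

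Let $G$ be the group scheme of tensor automorphisms of $\Phi$ \cite[\S8]{Del}. As a coalgebra,
\[
\cO(G)=\bigoplus_{S}\Phi(S)^*\xx\Phi(S),
\]
where $S$ runs over the simple objects of $\bar\cC$. The comodules over the summand indexed by $S$ are the objects $\Phi(S)\xx Y$ with $Y\in\Ver_p$. Hence $G$ is linearly reductive, and each $\Phi(S)$ is a simple representation of $G$. Since $\bar V$ generates $\bar\cC$, the group $G$ is a closed subgroup scheme of $\GL(X)$ for $X=\Phi(\bar V)$.

Put $\delta=\FP X$ and $C=C_5+1$. By Theorem \ref{jordan},
\[
1\le\FP\Phi(S)\le\exp\big(C\delta^2\log(1+p/\delta)\big)
\]
for every simple $S$. The numbers $\FP\Phi(S)$ for the $d_k(V)$ simple summands $S$ of $\bar V^{\xx k}$ add up to $\delta^k$. This gives \eqref{mainineq}, and taking $k$-th roots shows that $\delta=\delta(V)$. The last assertion follows from $\delta\log(1+p/\delta)\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
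Let $2\le m<p$ and $s\ge1$. Take the group $\SL_m(K)^s$, and let $V$ be the direct sum of the natural representations of its factors. By \cite{GM}, the non-negligible summands of the tensor powers of $V$ generate the fusion category $\cD=\Ver_p(\SL_m)^{\boxtimes s}$. Here $\Ver_p(\SL_m)$ has the fusion rules of $\mathfrak{sl}_m$ at level $p-m$. So $\delta(V)=s[m]\le sm$. Moreover (see \cite[\S3.3]{BK}), $\Ver_p(\SL_m)$ has $N=\binom{p-1}{m-1}\le p^{m-1}$ simple objects, and its Frobenius--Perron dimension is
\[
D=m\,p^{m-1}\prod_{j=1}^{m-1}\big(2\sin(\pi j/p)\big)^{-2(m-j)} .
\]
Since $2\sin(\pi j/p)\le2\pi m/p$, we get
\begin{equation}\label{ratio}
D/N\ge\Big(\frac p{2\pi m}\Big)^{m(m-1)} .
\end{equation}

Every simple object of $\cD$ is a summand of a tensor power of $\bar V$. So $\FP$ is the only character of $\Gr(\cD)$ taking the value $\delta(V)$ on $\bar V$. The Ces\`aro means of $[\bar V]^k/\delta(V)^k$ therefore converge to $R_\cD/\FP\cD$. Taking lengths and applying the Cauchy--Schwarz inequality, we get
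\begin{equation}\label{cesaro}
c(V)\le\frac{\sum_S\FP S}{\sum_S(\FP S)^2}\le(N/D)^{s/2}.
\end{equation}

Suppose $p\ge29$. Choose $m=\min(\lfloor x\rfloor,\lfloor p/13\rfloor)\ge2$ and $s=\lfloor x/m\rfloor$. Then $\delta(V)\le x$, $sm\ge x/2$ and $p/m\ge13>4\pi$. By \eqref{ratio} and \eqref{cesaro},
\[
\log c(V)^{-1}\ge\frac{xm}8\log\frac p{2\pi m}\ge C_6\,xm\log(1+p/m).
\]
The function $m\log(1+p/m)$ is increasing, and $m\ge\min(x,p)/26$. So the right side is at least $C_7x^2\log(1+p/x)$.

For the finitely many primes $5\le p<29$, choose $m=2$ and $s=\lfloor x/2\rfloor$. Then $D/N>1$, because $[2]>1$. So \eqref{cesaro} gives $\log c(V)^{-1}\ge C_8x$, while $x^2\log(1+p/x)\le29x$.
\end{proof}

\begin{thebibliography}{CEO24}

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[Col]{Col} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra 319 (2008).

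\bibitem[CEO23]{CEO23} K. Coulembier, P. Etingof and V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, with an appendix by A. Kleshchev, Ann. of Math. 197 (2023).

\bibitem[CEO24]{CEO24} K. Coulembier, P. Etingof and V. Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

\bibitem[CEOT]{CEOT} K. Coulembier, P. Etingof, V. Ostrik and D. Tubbenhauer, \emph{Fractal behavior of tensor powers of the two dimensional space in prime characteristic}, arXiv:2405.16786.

\bibitem[COT]{COT} K. Coulembier, V. Ostrik and D. Tubbenhauer, \emph{Growth rates of the number of indecomposable summands in tensor powers}, arXiv:2301.00885.

\bibitem[Del]{Del} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

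\bibitem[Et]{Et} P. Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. 327 (2018).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[EH]{EH} P. Etingof and S. Hu, \emph{Chevalley--Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[GM]{GM} G. Georgiev and O. Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. 175 (1994).

\bibitem[LS]{LS} A. Lahiri and N.-H. Sheu, \emph{Asymptotics for number of indecomposable components of tensor powers of the natural $\SL_2$-module in odd characteristic}, arXiv:2609.37706.

\bibitem[LaSe]{LaSe} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).

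\bibitem[Lar]{Lar} M. J. Larsen, \emph{Bounds for $\SL_2$-indecomposables in tensor powers of the natural representation in characteristic $2$}, arXiv:2405.16015.

\bibitem[Mar]{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra 258 (2002).

\bibitem[New]{New} J. Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[Sch]{Sch} I. Schur, \emph{\"Uber eine Klasse von endlichen Gruppen linearer Substitutionen}, Sitzungsber. Preuss. Akad. Wiss. (1905).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in Group representation theory, EPFL Press, 2007.

\bibitem[Sheu]{Sheu} N.-H. Sheu, \emph{Fractal behavior of tensor powers of tilting modules of $\SL_2$}, arXiv:2512.24317.

\bibitem[Ven1]{Ven1} S. Venkatesh, \emph{Harish-Chandra pairs and group schemes in the Verlinde category in positive characteristic}, Int. Math. Res. Not. (2023).

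\bibitem[Ven2]{Ven2} S. Venkatesh, \emph{Representations of general linear groups in the Verlinde category}, Int. Math. Res. Not. (2024).

\end{thebibliography}

\end{document}
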